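\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}{\mathrm{av}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Weak turbulence for the dispersion managed nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersion managed solitons are strongly localized in frequency. We show that general solutions need not stay localized. We study the cubic Schr\"odinger equation on an interval, with periodic dispersion and gain--loss profiles whose jumps occur at Talbot distances and have positive sum, together with its average, the Gabitov--Turitsyn equation. For every $s\ge1$, all initial data outside one meager linear subspace of $H^s$ give solutions whose $H^s$ norm grows at least like a power of time along a sequence of times. This includes the kinetic energy, holds for data of any size, and applies to explicit data such as $\sin^4x$.
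\end{abstract}

\maketitle

\section{Introduction}

Dispersion management stabilizes optical pulses by varying the dispersion periodically along a fiber. The envelope of the field obeys
\begin{equation}\label{eq:nls}
 i\partial_tu+d(t)\partial_x^2u+\veps\gamma(t)|u|^2u=0 .
\end{equation}
Here $t$ is the distance along the fiber, $d$ is the dispersion, $\gamma$ accounts for loss and amplification, and $0<\veps\le1$. Both $d$ and $\gamma$ have period one. Put $D(t)=\int_0^td(\tau)\,d\tau$ and $T_t=e^{iD(t)\partial_x^2}$. When the average dispersion $D(1)$ vanishes and $\veps$ is small, the slow evolution is described by the Gabitov--Turitsyn equation \cite{GT,ZGJT}
\begin{equation}\label{eq:gt}
 i\partial_tU+Q(U)=0,\qquad
 Q(U)=\int_0^1\gamma(\tau)\,T_\tau^{-1}\big(|T_\tau U|^2T_\tau U\big)\,d\tau .
\end{equation}
This is an autonomous Hamiltonian equation.

The stationary solutions of \eqref{eq:gt} are very well localized. Hundertmark and Lee \cite{HL} proved super-exponential decay for the lattice version, the diffraction managed solitons. On the line the solitons decay exponentially in space and in frequency \cite{EHL,GH}, and the ground states are stable in $L^2$ \cite{HKS}. On a long circle the ground states for the standard two-step profile are analytic \cite{HHMV}. These results leave open whether a \emph{general} solution stays localized in frequency. On a compact domain this is Bourgain's question \cite{B96,B00} on the growth of Sobolev norms, asked for dispersion management.

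For the cubic equation on the two-dimensional torus, large finite growth was obtained in \cite{CKSTT}. Solutions with $\|u(t)\|_{H^s}\to\infty$, $s>1$, were recently constructed by Chen \cite{C1}, and a smooth example is announced in \cite{Note}. Unbounded orbits are also known for modified nonlinearities \cite{B96,Hani}, on waveguides \cite{HPTV}, for the Szeg\H{o} equation, where they are generic \cite{GG}, and for the half-wave equation \cite{C2}. In one dimension the cubic Schr\"odinger equation with constant coefficients is integrable, and its integer Sobolev norms stay bounded. For non-integrable variants there are upper bounds \cite{S}. We know of no earlier example of an unbounded orbit for \eqref{eq:nls} or \eqref{eq:gt} on a compact domain.

We work on $(0,\pi)$ with Dirichlet boundary conditions, that is, with odd $2\pi$-periodic functions. Throughout, $H^s$ is the Sobolev space of such functions. We assume the following.
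\begin{itemize}
\item[(A1)] The functions $d,\gamma$ are real, and there are $0=t_0<\dots<t_{j_*}=1$ such that both extend smoothly to each $[t_{j-1},t_j]$, with $d\ne0$ there.
\item[(A2)] $D(1)\in\pi\Z$, and for each $j$ either $D(t_j)\in\pi\Z$ or $\gamma$ vanishes near $t_j$.
\item[(A3)] The jumps of $\gamma/d$ have positive sum:
\[
 \kappa:=\sum_{j=1}^{j_*}\Big(\frac{\gamma}{d}(t_j+)-\frac{\gamma}{d}(t_j-)\Big)>0 .
\]
\end{itemize}
Condition (A2) is a Talbot condition. If $D(t)\in\pi\Z$, then $T_t$ is the identity or the translation by $\pi$. On an interval of length $X$, replace $\pi\Z$ by $(X^2/\pi)\Z$. We set
\[
 \delta=\tfrac1{16}\quad\text{for }1\le s<4,\qquad\delta=1\quad\text{for }s\ge4 .
\]

\begin{thm}[Polynomial growth]\label{thm:growth}
Assume (A1)--(A3) and let $s\ge1$. There is a linear subspace $Y\subset H^s$, depending only on $s$, with the following properties. The set $Y\cap H^{s'}$ is meager in $H^{s'}$ whenever $s\le s'<s+\delta$. For every $f\in H^s\setminus Y$ there is $\beta>0$ such that the solution of \eqref{eq:nls} with $u(0)=f$ satisfies
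\[
 \limsup_{t\to\infty}\,t^{-\beta}\|u(t)\|_{H^s}=\infty .
\]
The same holds for the solution of \eqref{eq:gt} with $U(0)=f$.
\end{thm}

The growing solutions can be written down through their initial data.

\begin{thm}[Explicit and random data]\label{thm:explicit}
Assume (A1)--(A3) and let $s\ge1$.

{\rm(i)} Let $f=z(\sin x)^\nu$ on $(0,\pi)$, where $z\in\C\setminus\{0\}$, $s<\nu+\frac12<s+\delta$, and $\nu$ is not an odd integer. Then there are $c,\beta>0$ with
\[
 \sup_{0\le t\le T}\|u(t)\|_{H^s}\ge cT^\beta\qquad\text{for all }T\ge1,
\]
and likewise for $U$.

{\rm(ii)} Let $s\ge4$ and $s-\frac12<\nu<s$, and let $X_k$ be independent standard Gaussian variables. Then $\sum_{k\ge1}X_kk^{-1-\nu}\sin kx\in H^s\setminus Y$ almost surely.
\end{thm}

Thus every nonzero multiple of $\sin^4x$ has an unbounded orbit in $H^4$. For $\frac12<\nu<\frac9{16}$, the solution starting at $(\sin x)^\nu$ has unbounded kinetic energy.

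Both theorems follow from a decay estimate: a solution that grows slowly must have extra regularity at the boundary. Fix $0\le\chi\in C_c^\infty((1,2))$, $\chi\not\equiv0$, and put
\begin{equation}\label{eq:ell}
 \ell_\lambda(f)=\lambda^{-1}\sum_{k\ge1}k^{1/2}\chi(k^2/\lambda^2)\,\hat f(k).
\end{equation}
This tests $f$ against a wave packet of frequency $\lambda$ at $x=0$, with $L^2$ norm of order one. For general $f\in H^s$ one only has $\ell_\lambda(f)=o(\lambda^{-s})$.

\begin{thm}[Decay bound]\label{thm:decay}
Assume (A1)--(A3), and let $s\ge1$ and $0\ne f\in H^s$. There are an absolute constant $p$, and constants $C,\lambda_0$ depending only on $s,d,\gamma,\chi$ and the $L^2$ norm of $f$, such that for $\lambda\ge\lambda_0$
\begin{equation}\label{eq:decay}
 |\ell_\lambda(f)|\le C\lambda^{-s-\delta}
 \Big(1+\sup_{0\le\veps t\le C\lambda^{5/2}}\|u(t)\|_{H^s}\Big)^p .
\end{equation}
The same bound holds for $U$, with the supremum taken over $0\le t\le C\lambda^{5/2}$.
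\end{thm}

\begin{remarks}
(i) Fiber loss with lumped amplification corresponds to $\gamma(t)=e^{-\Gamma t}$ on $[0,1)$, $\Gamma>0$ \cite{HK}. Take the two-step profile $d=d_0>0$ on $[0,\frac12)$ and $d=-d_0$ on $[\frac12,1)$, which has vanishing average. Then $\kappa=(1-e^{-\Gamma/2})^2/d_0>0$, and the theorems apply if $d_0\in2\pi\Z$. They also apply to constant dispersion $d\in\pi\Z$, $d>0$. In that case an arbitrarily small $\Gamma$ turns an integrable equation into one whose generic orbit is unbounded.

(ii) Suppose instead that the compensation is linear: $d$ is the two-step profile, and $\gamma$ is smooth on $[0,1)$, positive at $0$, and zero on $[t',1)$ for some $t'<\frac12$. Then (A1)--(A3) hold for every $d_0>0$, and on intervals of every length. Lossless systems with tapered dispersion are covered when they satisfy (A2) and (A3). If $\kappa<0$, the substitution $u(t)\mapsto\ol{u(-t)}$ gives the same results as $t\to-\infty$.

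(iii) Since $H^s\setminus Y$ is dense, no soliton of these systems is stable in $H^s$.

(iv) Several cases remain open. Lossless piecewise constant profiles have $\kappa=0$ and are not covered. We do not remove (A2). Our data have finite regularity as periodic functions, even when they are analytic on $[0,\pi]$. The exponent $\beta$ is small and we do not claim that it is optimal. In the other direction, $\|u(t)\|_{H^1}\le C(1+\veps t)$ by Lemma \ref{lem:global}.
\end{remarks}

The mechanism is easy to describe heuristically. Let $m$ be the mean of $|u|^2$. Between two jumps, a packet of large frequency $k$ crosses the interval many times and sees only $m$. At a jump it is refocused, by (A2), and sees the local intensity. For a packet focused at $x$, the value of $k^2$ therefore changes by about $2\veps\kappa(m-|u(x)|^2)$ per period. At $x=0$ this equals $2\veps\kappa m$, because of the boundary condition, and $m$ is conserved. So the packet is accelerated at a fixed rate, whatever the rest of the solution does. This is why the proof needs no smallness, no stable reference solution, and no information about the low modes beyond their norm.

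Several ingredients have known relatives. Growth at Talbot resonance is classical for the linear kicked rotor \cite{IS}. Cascades driven by an effective equation near a hyperbolic point appear in the linear works \cite{De,CS,DZ}. The closest nonlinear result is that of Maspero and Murgante \cite{MM}, who obtain large finite growth for a quasilinear equation from a Mourre estimate. Genericity by Baire's theorem appears in \cite{Hani,GG}. We also use differentiation by parts as in \cite{BIT,ET}, and a standard geometric optics expansion.

Section \ref{sec:basic} fixes the notation and proves the multilinear estimates. Section \ref{sec:packets} follows a wave packet through one period; its result is Proposition \ref{prop:period}. In Section \ref{sec:growth} we iterate that proposition and prove the three theorems.

\section{Basic estimates}\label{sec:basic}

We write $f=\sum_k\hat f(k)e^{ikx}$, $\av f=\hat f(0)$, $f^\circ=f-\av f$ and $\la k\ra=(1+k^2)^{1/2}$. The operator $\partial^{-1}$ multiplies $\hat f(k)$ by $1/(ik)$ for $k\neq0$ and annihilates constants. Integrals over the circle are normalized. We identify functions with their Fourier coefficients, and use the $L^2$ norm $\|\cdot\|$ and the \emph{real} pairing
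\[
 (f,h)=\re\sum_k\ol{\hat f(k)}\,\hat h(k).
\]
The \emph{spectrum} of $f$ is the support of $\hat f$. A \emph{piece} is an interval $[n+t_{j-1},n+t_j]$ with $n\in\Z$. Put
\[
 g=\veps\gamma/d,\qquad m=\|u(0)\|^2 .
\]

\begin{lem}\label{lem:global}
For $f\in H^s$, $s\ge1$, both equations have global solutions in $H^s$. One has $\|u(t)\|^2=m$ and $\|u(t)\|_{H^1}\le C(1+\veps t)$ for $t\ge0$. As $\veps\to0$, the function $T_{t/\veps}^{-1}u(t/\veps)$ converges to $U(t)$ in $H^s$, locally uniformly in $t\geq0$.
\end{lem}

\begin{proof}
Local existence follows by contraction, since $H^s$ is an algebra, and conservation of $\|u\|$ is standard. On each piece, $\|u_x\|^2-\frac g2\|u\|_{L^4}^4$ has derivative $-\frac{\dot g}2\|u\|_{L^4}^4$. The variation of $g$ on $[0,T]$ is $O(\veps(1+T))$, and $\|u\|_{L^4}^4\le C\|u\|^3\|u_x\|$. Hence $R=\sup_{[0,T]}\|u_x\|$ obeys $R^2\le\|f_x\|^2+C\veps(1+T)R$, which is the $H^1$ bound. The estimate $\||u|^2u\|_{H^s}\le C\|u\|_\infty^2\|u\|_{H^s}$ and Gronwall's lemma then bound $\|u(t)\|_{H^s}$ in terms of $f$ and $\veps t$.

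Let $b(t)=T_t^{-1}u(t)$. Since $T_1$ commutes with the nonlinearity, $b(n+1)=b(n)+i\veps Q(b(n))+O(\veps^2)$ in $H^s$. This is an Euler scheme for the locally Lipschitz vector field $iQ$, so it converges as long as $U$ exists. The bounds on $u$ pass to the limit and show that $U$ is global.
\end{proof}

From now on we replace $u$ by $\exp(-2i\veps m\int_0^t\gamma)\,u$, which changes neither the norms nor the initial datum. On each piece we use $\sigma=D(t)$ as the time variable. Then
\begin{equation}\label{eq:gauged}
 Lu+g(|u|^2-2m)u=0,\qquad L=i\partial_\sigma+\partial_x^2 .
\end{equation}
The coefficients $a_k(t)=e^{iD(t)k^2}\hat u(t,k)$ satisfy
\begin{equation}\label{eq:a}
 \dot a_k=i\veps\gamma\Big(\sum_{l_1l_3\ne0}e^{2iD(t)l_1l_3}a_{k-l_1}\ol{a_{k-l_1-l_3}}\,a_{k-l_3}-|a_k|^2a_k\Big).
\end{equation}

Fix an integer $N\ge1$ and put $M=1+\sup_{0\le t\le N}\|u(t)\|_{H^s}$. We write $X_1\lesssim X_2$ if $X_1\le CM^pX_2$, where $p$ is absolute and $C$ depends only on $s,d,\gamma,\chi,m$. In particular, $C$ does not depend on $\veps$ or $N$. In the rest of this section and in Section \ref{sec:packets} we work in one period $[n,n+1]\subset[0,N]$. Let
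\[
 \alpha_k=|a_k(n)|+\int_n^{n+1}|\dot a_k|\,dt .
\]
Minkowski's inequality and the algebra property give $\|\la k\ra^s\alpha\|_{\ell^2}\lesssim1$. Thus $\|\alpha\|_{\ell^1}\lesssim1$, and for $R\ge1$
\begin{equation}\label{eq:alpha}
 \|\alpha1_{|k|\ge R}\|_{\ell^2}\lesssim R^{-s},\qquad
 \|\alpha1_{|k|\ge R}\|_{\ell^1}\lesssim R^{\frac12-s},\qquad
 \sum_{|k|\le R}\la k\ra\alpha_k\lesssim R^{\frac12}.
\end{equation}
If $s\ge4$, then also $\sum_k\la k\ra^3\alpha_k\lesssim1$.

Let $\xi$ be large and let $c$ be a sequence supported in $[\xi,2\xi]$. The associated free wave is
\begin{equation}\label{eq:psi}
 \psi=\sum_kc(k)e^{ikx-ik^2\sigma},\qquad\text{so that}\quad L\psi=0,\quad(\psi,u)=(c,a).
\end{equation}
We need to estimate integrals, over a subinterval of a piece, of the form
\[
 \mathcal I=\int\zeta(t)\sum_{k=\iota_1k_1+\dots+\iota_Ik_I}b(k,k_1,\dots,k_I)\,
 \ol{\hat\psi(t,k)}\prod_{i=1}^I\hat u^{\iota_i}(t,k_i)\,dt .
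\]
Here $I\le7$, $\iota_i=\pm$, $\hat u^+=\hat u$ and $\hat u^-=\ol{\hat u}$. We call $b$ the \emph{symbol} and $\Omega=k^2-\sum_i\iota_ik_i^2$ the \emph{phase}.

\begin{lem}\label{lem:osc}
{\rm(i)} One has
\[
 |\mathcal I|\le C\|\zeta\|_{C^1}\sum\frac{|b|\,|c(k)|}{\la\Omega\ra}\prod_i\alpha_{k_i}.
\]

{\rm(ii)} Fix $k_2,\dots,k_I$ and sum over those $k$ for which $|k_1|\ge\xi/10$. Then
\[
 \sum_k|c(k)|\alpha_{k_1}\lesssim\xi^{-s}\|c\|_{\ell^2},\qquad
 \sum_k\frac{|c(k)|\alpha_{k_1}}{\la\Omega\ra}\lesssim\xi^{-s}\|c\|_{\ell^\infty}.
\]
For the second bound we exclude the case in which $\iota_1=+$ and $\sum_{i\ge2}\iota_ik_i=0$.
\end{lem}

\begin{proof}
Each summand of $\mathcal I$ is $e^{i\Omega D(t)}$ times $\zeta b\,\ol{c(k)}$ times a product of the $a_{k_i}$ and their conjugates. If $\Omega\ne0$, integrate by parts using $e^{i\Omega D}=(i\Omega d)^{-1}\partial_te^{i\Omega D}$. Both $\sup|a_k|$ and $\int|\dot a_k|$ are at most $\alpha_k$, so (i) follows.

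The first bound in (ii) is the Cauchy--Schwarz inequality. Outside the excluded case, $\Omega$ is a nonconstant integer polynomial in $k$ of degree at most two. Hence $\sum_k\la\Omega\ra^{-2}\le C$, and Cauchy--Schwarz gives the second bound.
\end{proof}

For the cubic sum in \eqref{eq:a} the phase is $2l_1l_3$. If $|l_1|,|l_3|\le\xi/4$, all three frequencies are at least $\xi/2$. Therefore
\begin{equation}\label{eq:near}
 \sum_k|c(k)|\Big(\alpha_k^3+\sum_{0<|l_1|,|l_3|\le\xi/4}\frac{\alpha_{k-l_1}\alpha_{k-l_1-l_3}\alpha_{k-l_3}}{|l_1l_3|}\Big)
 \lesssim\|c\|_{\ell^\infty}\,\xi^{-2-s}\log^2\xi .
\end{equation}

\begin{lem}\label{lem:freeze}
For $t,t'\in[n,n+1]$ one has $|(c,a(t)-a(t'))|\lesssim\xi^{-1-s}\|c\|_{\ell^2}$.
\end{lem}

\begin{proof}
Integrate \eqref{eq:a} and apply Lemma \ref{lem:osc}(i). In the terms not covered by \eqref{eq:near}, we have $|\Omega|\ge\xi/2$, and one of the three frequencies has modulus at least $\xi/3$. Use the first bound of Lemma \ref{lem:osc}(ii) for that frequency and $\|\alpha\|_{\ell^1}\lesssim1$ for the other two.
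\end{proof}

\section{Wave packets and the one-period bound}\label{sec:packets}

A \emph{$(\xi,w)$-packet} is a smooth function $c:\R\to\C$, supported in $[\xi,\xi+w]$, with $|c^{(j)}|\le w^{-1/2-j}$ for $0\le j\le3$. We restrict it to $\Z$ whenever it occurs in a pairing. We take $\xi$ large and distinguish two regimes:
\begin{align*}
 &\text{(L)}&&1\le s<4,&&\xi^{7/8}\le w\le\xi,&&K=\xi^{3/4},&&\eta=\xi^{-1/16};\\
 &\text{(H)}&&s\ge4,&&\xi^{1/2}\le w\le\xi,&&K=\xi/100,&&\eta=w^{-1}.
\end{align*}
A quantity is called \emph{negligible} if its modulus is $\lesssim\veps\eta\,\xi^{-2-s}$. In both regimes $\xi^{-1}\le w^{-1}\le\eta$ and $K\le\xi/100$. In regime (L),
\begin{equation}\label{eq:small}
 (K/w)^{\frac12}+\xi K^{-\frac32}+\xi K^{-1}w^{-\frac12}+\xi w^{-2}+K^{-\frac12}+w^{-\frac12}\log^2\xi\le C\eta .
\end{equation}
Define
\[
 \mathcal Tc=\frac{c'(k)}k-\frac{c(k)}{2k^2}.
\]

\begin{prop}[One-period bound]\label{prop:period}
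There is a real number $\theta_n$, depending on $u,n,\xi$ but not on $c$, with $|\theta_n|\lesssim\veps$, such that for every $(\xi,w)$-packet $c$
\[
 \big(c-\veps\kappa m\,\mathcal Tc-i\theta_nk^{-2}c,\ a(n+1)\big)-\big(c,a(n)\big)
\]
is negligible.
\end{prop}

The proof takes up the rest of this section. On each piece we correct the free wave \eqref{eq:psi} so that it almost solves the adjoint of the linearized equation. We then evaluate the correction at the two ends of the piece.

Write $u=v+h$, where $v=Pu$ is the part of $u$ with frequencies $|k|\le K$. The function $v$ is odd. Put
\[
 \rho=|v|^2,\quad J=\im(\ol vv_x),\quad G=\partial^{-1}\rho,\quad V=2g\rho^\circ,\quad q=gv^2 .
\]
By \eqref{eq:gauged},
\[
 v_\sigma=iv_{xx}+ig(\rho-2m)v+r,\qquad r=ig\big(P(|u|^2u)-|v|^2v\big).
\]
The spectrum of $r$ lies in $[-3K,3K]$. Every cubic monomial in $r$ contains a frequency of modulus greater than $K/3$, so
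\begin{equation}\label{eq:r}
 \|r\|_\infty\lesssim K^{\frac12-s}.
\end{equation}
Let $\psi_j=\partial^{-j}\psi$ and define
\begin{gather*}
 \Phi=\tfrac12g_\sigma\partial^{-1}G-g\,\partial^{-1}J,\qquad
 A_1=-gG,\qquad A_2=\tfrac12A_1^2+\tfrac12g\rho^\circ+i\Phi,\qquad B=\tfrac12q,\\
 \Psi=\psi+A_1\psi_1+A_2\psi_2+B\,\ol{\psi_2},\qquad
 \mathcal L\Psi=L\Psi+V\Psi-q\ol\Psi .
\end{gather*}
The functions $A_1$ and $\Phi$ are real. The coefficients $A_1,A_2,B$ are $\lesssim\veps$ in $H^1$, and in regime (H) also in $H^2$.

By a \emph{coefficient of order $e$} we mean a finite sum of expressions
\[
 \zeta(t)\sum_{j_1,\dots,j_I}b(j_1,\dots,j_I)\prod_{i=1}^I\hat v^{\iota_i}(j_i)e^{i\iota_ij_ix},
 \qquad I\le6,\quad\|\zeta\|_{C^1}\le C\veps,\quad|b|\le\max_i\la j_i\ra^e .
\]
All functions that multiply $\psi_j$ or $\ol{\psi_j}$ below have spectrum in $[-6K,6K]$. Hence all the products have spectrum in $\{|k|\ge\xi/2\}$. For any $F$ with spectrum in this set,
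\begin{equation}\label{eq:crude}
 |(F,u)|=|(F,h)|\lesssim\xi^{-s}\|F\| .
\end{equation}

\begin{lem}\label{lem:algebra}
Let $Z=\partial^{-1}\re(\ol vr)$. Then
\begin{equation}\label{eq:residual}
 \mathcal L\Psi=-2igZ\psi_1+(\omega+W_2+W_4)\psi_2+E_1\ol{\psi_1}+E_2\ol{\psi_2}+\mathcal E,
\end{equation}
with the following properties.
\begin{itemize}
\item $\omega=\omega(t)$ is real and independent of $x$ and $c$, and $|\omega|\lesssim\veps$.
\item $W_2$ is the sum, over $j\ne j'$ and with $l=j-j'$, of the terms
\[
 \big(-2gj'^2-2ig_\sigma j'l^{-1}+\tfrac12g_{\sigma\sigma}l^{-2}\big)\,\hat v(j)\ol{\hat v(j')}e^{ilx}.
\]
\item $W_4$ has order one and mean zero, $E_1$ has order one, and $E_2$ has order two.
\item $\|\mathcal E\|\lesssim\veps\xi^{-2}K^{1/2-s}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $L\psi_j=0$ and $L\ol{\psi_j}=2\partial_x^2\ol{\psi_j}$. So the coefficients of the six waves in $\mathcal L\Psi$ are
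\begin{align*}
 \psi&:\ 2\partial_xA_1+V,&\ol\psi&:\ 2B-q,\\
 \psi_1&:\ LA_1+2\partial_xA_2+VA_1,&\ol{\psi_1}&:\ E_1:=q_x-qA_1,\\
 \psi_2&:\ W:=LA_2+VA_2-\tfrac12|q|^2,&\ol{\psi_2}&:\ LB+VB-q\ol{A_2}.
\end{align*}
The two coefficients in the first line vanish. We have $\rho_\sigma=-2J_x+2\re(\ol vr)$, and $J$ has mean zero because it is odd. Hence
\begin{equation}\label{eq:A1}
 \partial_\sigma A_1=-2\Phi_x-2gZ,\qquad LA_1=-2i\Phi_x-g\rho_x-2igZ .
\end{equation}
Since $VA_1=-\partial_xA_1^2$, the coefficient of $\psi_1$ is $-2igZ$.

To compute $W$, put $S=\frac12g\rho^\circ+i\Phi$. Its coefficient at $\hat v(j)\ol{\hat v(j')}e^{ilx}$, where $l=j-j'\neq0$, is
\[
 -gj'l^{-1}-\tfrac i2g_\sigma l^{-2}.
\]
We compute $LS$ by inserting the three terms of $v_\sigma$ in turn.
\begin{itemize}
\item Under the linear flow, $L$ multiplies this monomial by $2lj'$ and applies $i\partial_\sigma$ to its coefficient. This gives $W_2$.
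\item The term $ig(\rho-2m)v$ contributes nothing to $\rho_\sigma$ and $g\rho\rho_x$ to $J_\sigma$. This gives $\frac12g^2(\rho^2)^\circ$.
\item The terms containing $r$ are $\lesssim\veps\|r\|_\infty$ in $L^\infty$. To see this, write $\ol vr_x=(\ol vr)_x-\ol{v_x}\,r$ and use that $\partial^{-1}$ maps $L^1$ to $L^\infty$.
\end{itemize}
Also $L(\frac12A_1^2)=A_1LA_1+(\partial_xA_1)^2$. Altogether $W=W_2+\widetilde W+W_r$, where $\|W_r\|_\infty\lesssim\veps\|r\|_\infty$ and
\[
 \widetilde W=-A_1(2i\Phi_x+g\rho_x)+(\partial_xA_1)^2+\tfrac12g^2(\rho^2)^\circ+VA_2-\tfrac12|q|^2 .
\]
The coefficient $\widetilde W$ has order one. By $V=-2\partial_xA_1$ and \eqref{eq:A1},
\[
 \im\av W=\av(A_1\partial_\sigma A_1)+2\av(A_1\Phi_x)=-2g\av(A_1Z).
\]
Since $\av W_2=0$, we get $|\im\av\widetilde W|\lesssim\veps\|r\|_\infty$. Take $\omega=\re\av\widetilde W$ and $W_4=\widetilde W^\circ$. Then $|\omega|\lesssim\veps$, because $\widetilde W$ is $\lesssim\veps$ in $L^2$.

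Finally,
\[
 LB=\tfrac i2g_\sigma v^2+gv_x^2-g^2(\rho-2m)v^2+igvr .
\]
So the coefficient of $\ol{\psi_2}$ is a coefficient $E_2$ of order two, plus $igvr$. Collect in $\mathcal E$ the contributions of $W_r$, of $\im\av\widetilde W$ and of $igvr$, and use \eqref{eq:r}.
\end{proof}

\begin{lem}\label{lem:bulk}
The increment of $(\Psi,u)$ over a piece differs from $\int\omega\,(ik^{-2}c,a)\,d\sigma$ by a negligible quantity.
\end{lem}

\begin{proof}
Since $m=\|v\|^2+\|h\|^2$, we have
\begin{gather*}
 (|u|^2-2m)u=(\rho-2m)v+2\rho^\circ h+v^2\ol h+\mathcal R,\\
 \mathcal R=2|h|^2v+h^2\ol v+(|h|^2-2\|h\|^2)h .
\end{gather*}
The term $(\rho-2m)v$ is orthogonal to $\Psi$. Hence \eqref{eq:gauged} gives
\begin{equation}\label{eq:derivative}
 \frac d{d\sigma}(\Psi,u)=(-i\mathcal L\Psi,h)+(\Psi,ig\mathcal R).
\end{equation}
The term $\omega\psi_2$ in \eqref{eq:residual} contributes $\omega\,(ik^{-2}c,a)$. We show that everything else has a negligible integral. Each term carries a factor $O(\veps)$, which we omit from the bounds. In regime (L) we use \eqref{eq:small} without further comment.

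\smallskip\noindent
\emph{Step 1: the remaining terms of \eqref{eq:residual}.} The term $\mathcal E$ is negligible by \eqref{eq:crude}. For the others we apply Lemma \ref{lem:osc}, with $k_1$ the frequency of $h$.

For $E_1\ol{\psi_1}$ and $E_2\ol{\psi_2}$, the factor $h$ enters with $\iota_1=-$, so $|\Omega|\ge\xi^2$. The symbols are at most $C\xi^{-1}\max\la j_i\ra$. By \eqref{eq:alpha} the contribution is $\lesssim\xi^{-3-s}K^{1/2}$ in (L) and $\lesssim\xi^{-3-s}$ in (H).

For $W_2\psi_2$ one has $|\Omega|=2|l||k-j'|\ge\xi|l|$. The contribution is therefore
\[
 \lesssim\xi^{-3-s}\sum_{\substack{|j|,|j'|\le K\\j\ne j'}}\frac{\la j'\ra^2}{|j-j'|}\alpha_j\alpha_{j'} .
\]
Use $\la j'\ra\le\la j\ra+|j-j'|$. The sum is then $\lesssim\log K+K^{1/2}$ in (L), and it is $\lesssim1$ in (H).

For $W_4\psi_2$ the total frequency $l$ of the coefficient is nonzero. In (L), the second bound of Lemma \ref{lem:osc}(ii) and \eqref{eq:alpha} give $\xi^{-2-s}w^{-1/2}K^{1/2}$. In (H), suppose first that all $|j_i|\le\xi^{1/2}/3$. Then
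\[
 |\Omega|\ge|l|\,|2k+l|-\tfrac23\xi\ge\xi .
\]
For the other terms use $\sum_{|j|>\xi^{1/2}/3}\la j\ra\alpha_j\lesssim\xi^{-1}$. In both cases the contribution is $\lesssim\xi^{-3-s}$.

For $gZ\psi_1$ in (H), \eqref{eq:r} and \eqref{eq:crude} give $\xi^{-1/2-2s}$, which is negligible. In (L), expand $Z$ into quartic monomials in $u$. Their total frequency $l$ is nonzero, their symbol is $O(1/|l|)$, and one of their four frequencies has modulus greater than $K/3$. By the Cauchy--Schwarz and Young inequalities,
\[
 \sum_{l\ne0}|l|^{-1}\big((\alpha1_{|k|>K/3})*\alpha*\alpha*\alpha\big)_l\lesssim K^{-1}.
\]
Here signs do not matter, since $\alpha_{-k}=\alpha_k$. The second bound of Lemma \ref{lem:osc}(ii) now gives $\xi^{-1-s}w^{-1/2}K^{-1}$.

\smallskip\noindent
\emph{Step 2: the term $(\Psi,ig\mathcal R)$.} In (H) we have
\[
 \|\mathcal R\|\lesssim\|h\|\,\|h\|_\infty\lesssim\xi^{\frac12-2s}\le\xi^{-3-s},
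\]
and $\|\Psi\|\lesssim1$, so we are done. Assume (L). We treat the three parts of $\Psi$ separately.

(a) \emph{The part $A_2\psi_2+B\ol{\psi_2}$.} It has norm $\lesssim\xi^{-2}$. The part of $\mathcal R$ with frequencies $|k|\ge\xi/2$ has norm $\lesssim\xi^{-s}K^{-1/2}$, because every monomial of $\mathcal R$ has two frequencies beyond $K$. The product is negligible.

(b) \emph{The part $\psi$.} For $k\ge\xi$, the coefficient $\hat{\mathcal R}(k)$ consists of $-|\hat u(k)|^2\hat u(k)$ and of those terms with $l_1l_3\ne0$ in \eqref{eq:a} that have at least two frequencies beyond $K$. The terms covered by \eqref{eq:near} contribute $\lesssim w^{-1/2}\xi^{-2-s}\log^2\xi$. If $|l_1|,|l_3|>\xi/4$, then $|\Omega|\ge\xi^2/8$, and the contribution is $\lesssim\xi^{-2-s}K^{-1/2}$.

By symmetry, it remains to consider $|l_1|\le\xi/4<|l_3|$. Then $k_1=k-l_1\ge3\xi/4$. The other two frequencies $k_2,k_3$ differ by $l_1$, and one of them lies beyond $K$. Lemma \ref{lem:osc} gives the bound
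\[
 \xi^{-1-s}\sum_{\substack{k_2\ne k_3\\ \max(|k_2|,|k_3|)>K}}\frac{\alpha_{k_2}\alpha_{k_3}}{|k_2-k_3|}
 \lesssim\xi^{-1-s}\big(K^{-2}\log K+K^{-\frac32}\big).
\]
The two terms on the right come from $|k_2-k_3|\le K/2$ and from $|k_2-k_3|>K/2$.

(c) \emph{The part $A_1\psi_1$.} The term $\|h\|^2h$ of $\mathcal R$ contributes $\lesssim\xi^{-1-s}K^{-2}$. The others are forms with five factors $u$ and symbol $O(\xi^{-1})$. Order the frequencies so that $|k_1|\ge|k_2|\ge\dots\ge|k_5|$. Then $|k_1|\ge\xi/5$ and $|k_2|>K$.

Suppose $|k_3|\le K/100$. Put $l=\sum_{i\ge3}\iota_ik_i$, so that $|l|\le3K/100$. Up to an error of at most $K^2/100$, the phase equals
\[
 \begin{cases}
 2k_1k_2+2l(k_1+k_2)&\text{if }\iota_1=\iota_2=+,\\
 -2kk'+2l(k+k')&\text{if }\iota_1\ne\iota_2,\\
 k^2+k_1^2+k_2^2&\text{if }\iota_1=\iota_2=-.
 \end{cases}
\]
In the second line, $k'$ is whichever of $k_1,k_2$ has the sign $\iota=-$. In all three cases $|\Omega|\ge\xi K/5$. So these terms contribute $\lesssim\xi^{-2-s}K^{-1}$.

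Suppose $|k_3|>K/100$. Outside the excluded case of Lemma \ref{lem:osc}(ii), use its second bound, and the $\ell^1$ tail bound of \eqref{eq:alpha} for $k_2$ and $k_3$. This gives $\xi^{-1-s}w^{-1/2}K^{-1}$. In the excluded case, $k_3$ is determined by $k_2,k_4,k_5$. The first bound of Lemma \ref{lem:osc}(ii) and Cauchy--Schwarz in $k_2$ then give $\xi^{-1-s}K^{-2}$.

All these quantities are negligible.
\end{proof}

The next lemma is where (A2) and the boundary condition enter.

\begin{lem}\label{lem:ends}
Let $t$ be an endpoint of a piece, and let $g$ and $\Psi$ denote the limits from inside the piece. There is a real $\varphi$, independent of $c$, with $|\varphi|\lesssim\veps$, such that
\[
 (\Psi-\psi,u(t))-\big(gm\,\mathcal Tc-i\varphi k^{-2}c,\ a(t)\big)
\]
is negligible.
\end{lem}

\begin{proof}
If $\gamma$ vanishes near $t$, then $g=0$ and $\Psi=\psi$, and we take $\varphi=0$. Otherwise $D(t)\in\pi\Z$. Translation by $\pi$ preserves oddness and commutes with the construction of $\Psi$. After such a translation, if necessary, we may assume that $\hat\psi(k)=c(k)$ and $\hat u(k)=a_k(t)$.

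Multiplication by $1-e^{ix}$ is a finite difference on the Fourier side. The derivative bounds on $c$ and interpolation therefore give, for $x\in[-\pi,\pi]$,
\begin{equation}\label{eq:moments}
 \big\||x|^e\psi_j\big\|\le C\xi^{-j}w^{-e},\qquad0\le e\le3,\quad j=1,2 .
\end{equation}
Put $m_v=\|v\|^2$. Since $\rho$ is even, $G(x)=\int_0^x\rho-m_vx$. Since $v(0)=0$, we have $\rho(x)\lesssim|x|$ in (L) and $\rho(x)\lesssim x^2$ in (H). Moreover,
\[
 A_2(0)=-\tfrac12gm_v+i\Phi(0).
\]
Together with the Sobolev bounds on $A_2$, this yields
\begin{align*}
 &\text{(L)}&|A_1-gm_v\sin x|&\lesssim\veps x^2,&|A_2-A_2(0)|+|B|&\lesssim\veps|x|^{1/2},\\
 &\text{(H)}&|A_1-gm_v\sin x|&\lesssim\veps|x|^3,&|A_2-A_2(0)|+|B|&\lesssim\veps|x| .
\end{align*}
By \eqref{eq:moments}, the function $\Psi-\psi$ differs in $L^2$ from
\[
 gm_v\sin x\;\psi_1+A_2(0)\psi_2
\]
by $\lesssim\veps(\xi^{-1}w^{-2}+\xi^{-2}w^{-1/2})$ in (L), and by $\lesssim\veps(\xi^{-1}w^{-3}+\xi^{-2}w^{-1})$ in (H). By \eqref{eq:crude}, this difference has a negligible pairing with $u$.

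The Fourier coefficients of $\sin x\;\psi_1$ are the centered differences of $c(k)/k$. They differ from $(c/k)'$ by $O(\xi^{-1}w^{-3})$ in $\ell^2$. The Fourier coefficients of $\psi_2$ are $-c/k^2$. Finally $m-m_v\lesssim K^{-2s}$, so $m_v$ may be replaced by $m$. Since
\[
 (c/k)'+\frac c{2k^2}=\mathcal Tc,
\]
the claim holds with $\varphi=\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
On each piece write $(c,a)=(\Psi,u)-(\Psi-\psi,u)$, and apply Lemmas \ref{lem:bulk} and \ref{lem:ends}. We have $\|\mathcal Tc\|_{\ell^2}\le C\xi^{-1}w^{-1}$ and $\|k^{-2}c\|_{\ell^2}\le C\xi^{-2}$. So by Lemma \ref{lem:freeze} we may replace $a(t)$ by $a(n+1)$ in all the resulting terms, at a negligible cost.

Now sum over the pieces. By periodicity, the coefficient of $m\,\mathcal Tc$ is
\[
 -\sum_{j=1}^{j_*}\big(g(t_j-)-g(t_{j-1}+)\big)=\veps\kappa .
\]
The coefficient $\theta_n$ of $ik^{-2}c$ is the sum of the integrals $\int\omega\,d\sigma$ and of the numbers $\pm\varphi$. It is real, independent of $c$, and $\lesssim\veps$.
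\end{proof}

\section{The decay bound and growth of Sobolev norms}\label{sec:growth}

The operator $\mathcal T$ maps $k^{1/2}F(k^2)$ to $2k^{1/2}F'(k^2)$. Proposition \ref{prop:period} thus describes a translation in the variable $k^2$, accompanied by a small change of phase.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Put
\[
 \mu=2\veps\kappa m>0,\qquad\xi_n=(\lambda^2+\mu n)^{1/2},\qquad w_n=\lambda^2/\xi_n .
\]
Let $\Lambda=\lambda^{17/16}$ if $s<4$, and $\Lambda=\lambda^{5/4}$ if $s\ge4$. Let $N$ be the largest integer with $\xi_N\le\Lambda$. For large $\lambda$ we have
\[
 \xi_N\ge\Lambda/2,\qquad\veps N\le C\lambda^{5/2}.
\]
For $0\le n\le N$ one has $\xi_n^{15/17}\le w_n\le\xi_n$ if $s<4$, and $\xi_n^{3/5}\le w_n\le\xi_n$ if $s\ge4$. So $(\xi_n,w_n)$ lies in regime (L) or (H), respectively. Comparison with an integral shows that, for fixed $e>2$,
\begin{equation}\label{eq:sum}
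 \veps\sum_{n\ge0}\xi_n^{-e}\le C\lambda^{2-e}.
\end{equation}

Let $\theta_n$ be the number given by Proposition \ref{prop:period} for $\xi=\xi_n$. For $z\in\C$ with $|z|=1$, define
\begin{gather*}
 F_n(y)=z\chi(y)\exp\Big(-i\sum_{j<n}\frac{\theta_j}{\lambda^2y+\mu(j+1)}\Big),\\
 c_n(k)=\lambda^{-1}k^{1/2}F_n\Big(\frac{k^2-\mu n}{\lambda^2}\Big)\quad(k>0),
\end{gather*}
and set $c_n(k)=0$ for $k\le0$. The exponential has modulus one. For $y\in[1,2]$ and $1\le e\le3$, the $e$-th derivative of its exponent is
\[
 \lesssim\veps\sum_j\lambda^{2e}\xi_j^{-2e-2}\le C
\]
by \eqref{eq:sum}. Hence $\|F_n\|_{C^3}\lesssim1$, and $c_n$ is a multiple of a $(\xi_n,w_n)$-packet by a factor $\lesssim1$.

By construction,
\[
 c_{n+1}(k)=\lambda^{-1}k^{1/2}F_n\Big(\frac{k^2-\mu n}{\lambda^2}-\frac\mu{\lambda^2}\Big)e^{-i\theta_n/k^2}.
\]
Taylor's formula gives
\[
 \big\|c_{n+1}-\big(c_n-\veps\kappa m\,\mathcal Tc_n-i\theta_nk^{-2}c_n\big)\big\|_{\ell^2}
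 \lesssim\veps^2\lambda^{-4}=\veps^2\xi_n^{-2}w_n^{-2}.
\]
The difference is supported in $k\ge\xi_n$, so its pairing with $a(n+1)$ is negligible. Proposition \ref{prop:period} now yields
\[
 \big|(c_{n+1},a(n+1))-(c_n,a(n))\big|\lesssim
 \begin{cases}
 \veps\,\xi_n^{-2-s-1/16},&s<4,\\
 \veps\,\lambda^{-2}\xi_n^{-1-s},&s\ge4 .
 \end{cases}
\]
By \eqref{eq:sum}, the sum of these errors over $n<N$ is $\lesssim\lambda^{-s-\delta}$. At the final time,
\[
 |(c_N,a(N))|\lesssim\xi_N^{-s}\le C\Lambda^{-s}\le C\lambda^{-s-\delta}.
\]
At the initial time, $(c_0,a(0))=\re(\ol z\,\ell_\lambda(f))$. A suitable choice of $z$ gives \eqref{eq:decay}.

The constants do not depend on $\veps$. Letting $\veps\to0$ and using Lemma \ref{lem:global} gives the bound for $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $Y$ be the set of $f\in H^s$ such that $\ell_\lambda(f)=O(\lambda^{-e})$ as $\lambda\to\infty$, for every $e<s+\delta$. This is a linear subspace.

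Let $s\le s'<e<s+\delta$. The functional $\lambda^e\ell_\lambda$ has norm of order $\lambda^{e-s'}$ on $H^{s'}$, and this tends to infinity. By the Banach--Steinhaus theorem, $Y\cap H^{s'}$ is meager in $H^{s'}$.

If $f\notin Y$, there is $e<s+\delta$ with $\limsup_{\lambda\to\infty}\lambda^e|\ell_\lambda(f)|=\infty$. Put
\[
 \beta=\frac{2(s+\delta-e)}{5p}.
\]
If $\|u(t)\|_{H^s}=O(t^\beta)$, then \eqref{eq:decay} gives $\ell_\lambda(f)=O(\lambda^{-e})$, a contradiction. The same argument applies to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(i) The integral $\int_0^\pi(\sin x)^\nu\sin kx\,dx$ vanishes for even $k$. For odd $k$ it equals
\[
 \frac{\pi\,\Gamma(\nu+1)\sin(k\pi/2)}{2^\nu\,\Gamma(1+\frac{\nu+k}2)\,\Gamma(1+\frac{\nu-k}2)}
 \sim2\,\Gamma(\nu+1)\cos\frac{\pi\nu}2\;k^{-1-\nu}\qquad(k\to\infty),
\]
by the reflection formula and Stirling's formula. The constant is nonzero, since $\nu$ is not an odd integer. Hence $f\in H^s$. As $\chi\ge0$, we also get $|\ell_\lambda(f)|\ge c\lambda^{-\nu-1/2}$ for all large $\lambda$. Insert this into \eqref{eq:decay} and choose $\lambda$ proportional to $T^{2/5}$. The claim follows with $\beta=2(s+\delta-\nu-\frac12)/(5p)$.

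(ii) The series lies in $H^s$ almost surely, because $\nu+\frac12>s$. For $\lambda=2^j$, the variables $\ell_\lambda(f)$ are independent centered Gaussians with standard deviation of order $\lambda^{-1-\nu}$. By the Borel--Cantelli lemma, almost surely $|\ell_\lambda(f)|\ge\lambda^{-1-\nu}$ for infinitely many of these $\lambda$. Since $1+\nu<s+1=s+\delta$, we have $f\notin Y$.
\end{proof}

\end{document}
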